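\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ck}{C_\kappa(E)}
\newcommand{\mk}{M_\kappa(E)}
\newcommand{\tm}{\tau_\kappa^{\mathscr M}}
\newcommand{\tc}{\tau_\kappa^{\mathscr C}}
\newcommand{\Lb}{\overline L}

\begin{document}

\title[Feller semigroups without joint continuity]{Feller semigroups in the mixed topology: an infinitesimal description without joint continuity}
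\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Markov process, Feller property, mixed topology, automatic continuity, infinitesimal generator, Euler formula}
\subjclass[2020]{47D06; 47D07; 60J25; 60J35}

\begin{abstract}
Goldys, Nendel and R\"ockner characterized the linear $C_0$-semigroups on a weighted space $C_\kappa(E)$ with the mixed topology as the kernel semigroups that are locally bounded, locally tight and jointly continuous at time zero. They deduced that these semigroups can be recovered from their strong derivative at zero by an Euler formula. We prove the characterization on every completely regular space, with joint continuity replaced by pointwise continuity at zero. We then remove tightness from the reconstruction theorem as well. If $E$ is metrizable, or belongs to a class containing all dual Banach spaces with the bounded weak$^\star$ topology, then every locally bounded, pointwise continuous kernel semigroup is strongly continuous for $t>0$. It is given, in the mixed topology, by the Euler formula for the closure of its strong derivative at zero. In particular, this holds for every right continuous Markov process on a Polish space whose transition semigroup preserves $C_b(E)$. For metrizable $E$, all these semigroups are $C_0$ if and only if $E$ is compact or discrete, and otherwise the closure cannot be omitted. Examples show that the reconstruction theorem fails on general state spaces.
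\end{abstract}

\maketitle

\section{Introduction}

Consider a Markov process $(X(t))_{t\ge0}$ with right continuous paths in a topological space $E$, and its transition semigroup $P_t\vp(x)=\E_x[\vp(X(t))]$. Suppose that it has the Feller property
\begin{equation}\label{feller}
P_tC_b(E)\subset C_b(E),\qquad t\ge 0 .
\end{equation}
Right continuity of the paths gives
\begin{equation}\label{pointwise}
\lim_{t\downarrow0}P_t\vp(x)=\vp(x),\qquad \vp\in C_b(E),\ x\in E,
\end{equation}
but the convergence is rarely uniform. The introduction of \cite{GNR} poses the following problem. Is there a topology on $C_b(E)$ in which such a semigroup is determined by its strong derivative at zero, and can be computed from it by an Euler formula?

Goldys, Nendel and R\"ockner use the mixed topology $\tm$, on $C_b(E)$ and more generally on weighted spaces $\ck$. Their main theorem \cite[Theorem 3.4]{GNR} describes the linear $C_0$-semigroups for $\tm$ by five conditions on representing kernels, which are recalled in Section \ref{sec:setup}. The Euler formula for these semigroups is \cite[Proposition 5.2(f)]{GNR}. Two of the five conditions go beyond \eqref{feller} and \eqref{pointwise}: the kernels must be tight, uniformly on $[0,T]\times C$ for compact $C$, and they must be jointly continuous in $(t,x)$ at $t=0$. By \cite[Proposition 3.7]{GNR}, both hold for $\kappa=1$ if $E$ is a Prohorov space and
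\begin{equation}\label{joint}
[0,\infty)\times C\ni(t,x)\mapsto P_t\vp(x)\ \text{ is continuous for all compact $C$ and all }\vp\in C_b(E).
\end{equation}
The problem is thus solved in \cite{GNR} under additional assumptions. Our purpose is to treat it without them.

Strong continuity is likewise assumed in the theory of bi-continuous semigroups \cite{Kuehnemund}, in the theorems on automatic equicontinuity \cite{Farkas,Kraaij,KSch,Kunze1}, and in the recent unified treatment \cite{KSe}. Dynkin \cite{Dynkin}, Priola \cite{Priola} and Kunze \cite{Kunze2} work with weaker assumptions, but define the generator by pointwise limits or by Laplace transforms. Pointwise continuity is known to improve by itself for generalized Feller semigroups, which require a Lyapunov function with compact sublevel sets (see \cite{CMT}), and, for $t>0$, for strong Feller semigroups (see \cite[Lemma 2.1]{BDGK}).

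The closest results concern deterministic semiflows. On a metric space, a separately continuous semiflow is jointly continuous for $t>0$, by Chernoff and Marsden \cite{CM}, and Ball \cite{Ball} weakened continuity in time to measurability. Joint continuity at $t=0$ holds on locally compact spaces (Dorroh \cite{Dorroh}) and can fail on Hilbert space (Chernoff \cite{Chernoff}).

\medskip
Our first contribution, Theorem \ref{thm:char}, strengthens \cite[Theorem 3.4]{GNR}. Joint continuity at zero is replaced by \eqref{pointwise}, and $E$ may be any completely regular Hausdorff space.

Our main contribution is that the infinitesimal description needs neither joint continuity nor tightness. Let $E$ be metrizable, or a dual Banach space with the bounded weak$^\star$ topology, or any other space satisfying Hypothesis \ref{hyp:N}. Let $(P_t)$ be a locally bounded semigroup of signed kernels on $\ck$ that is pointwise continuous at zero. We show that its orbits are $\tm$-continuous on $(0,\infty)$ (Theorem \ref{thm:auto}). Its strong derivative at zero, $L$, is densely defined, and
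\begin{equation}\label{euler}
P_t\vp=\tm\text{-}\lim_{n\to\infty}\Big(1-\frac tn\Lb\Big)^{-n}\vp,\qquad \vp\in\ck,
\end{equation}
locally uniformly in $t>0$ (Theorem \ref{thm:euler}). Here $\Lb$ is the weak sequential closure of $L$. On Polish spaces and on duals of Banach spaces it is simply the $\tm$-closure. This answers the problem for all right continuous Markov processes with \eqref{feller} on such spaces (Corollary \ref{cor:markov}).

Third, we determine what happens at $t=0$. Among the state spaces of \cite{GNR}, and for every weight, strong continuity at zero is automatic exactly on the discrete and the pseudocompact ones (Theorem \ref{thm:zero}). On every other space, for instance on $\R^d$, a process with at most two jumps violates \eqref{joint} and has $L\ne\Lb$. So \eqref{euler} covers strictly more processes than the $C_0$-theory, and the closure in it is necessary. No other locally convex topology with continuous point evaluations makes all these semigroups $C_0$ (Corollary \ref{cor:notop}). On the other hand, \eqref{joint} is automatic for processes with bounded jumps on $\R^d$ (Proposition \ref{prop:jumps}).

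Sections \ref{sec:setup} and \ref{sec:char} contain the definitions and the characterization. Section \ref{sec:auto} treats positive times, Section \ref{sec:gen} the generator, and Section \ref{sec:zero} time zero. In Section \ref{sec:ex} we show that \eqref{euler} fails on some of the spaces admitted in \cite{GNR}, so that a hypothesis on $E$ is unavoidable. The facts on $\tm$ that we need are proved in Appendix \ref{app}.

\section{Setting and basic notions}\label{sec:setup}

Our only standing assumption is the following.

\begin{hypothesis}\label{hyp:basic}
$E$ is a completely regular Hausdorff space. The weight $\kappa\colon E\to(0,1]$ is upper semicontinuous, and $\inf_C\kappa>0$ for every compact $C\subset E$.
\end{hypothesis}

We call $E$ a \emph{$k_\R$-space} if every real function that is continuous on all compact sets is continuous. We call $E$ \emph{hemicompact} if there are compact sets $K_1\subset K_2\subset\dots$ such that every compact set lies in some $K_n$.

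\begin{remark}\label{rem:GNR}
The bound $\kappa\le1$ is a normalization. In \cite[Hypotheses 2.1 and 2.3]{GNR} it is assumed in addition that $E$ is a $k_\R$-space, that its compact subsets are metrizable, that its Borel and Baire sets coincide, and that $\kappa$ is the limit of a decreasing sequence of continuous functions.
\end{remark}

Let $\ck$ be the space of continuous $\vp\colon E\to\R$ with $\|\vp\|_\kappa=\sup_E\kappa|\vp|<\infty$. The seminorms $p_C(\vp)=\sup_C|\vp|$, $C$ compact, define the topology $\tc$. The \emph{mixed topology} $\tm$ is the finest locally convex topology that agrees with $\tc$ on norm bounded sets \cite{Wiweger}.

For a finite signed Radon measure $\nu$ we write
\[
\nu(\vp)=\int_E\vp\,d\nu,\qquad |\nu|_\kappa(B)=\int_B\frac{d|\nu|}{\kappa},\qquad \|\nu\|_\kappa=|\nu|_\kappa(E).
\]
The space $\mk$ of those $\nu$ with $\|\nu\|_\kappa<\infty$ is the dual of $(\ck,\tm)$, see Lemma \ref{lem:facts}. It carries the \emph{narrow} topology $\sigma(\mk,\ck)$. A set $H\subset\mk$ is \emph{$\kappa$-tight} if for each $\ve>0$ there is a compact $K$ with $\sup_{\nu\in H}|\nu|_\kappa(E\setminus K)\le\ve$. For compact $K$ and Borel functions $\vp$ with $\|\vp\|_\kappa<\infty$ we have
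\begin{equation}\label{split}
|\nu(\vp)|\le\|\nu\|_\kappa\,p_K(\vp)+|\nu|_\kappa(E\setminus K)\,\|\vp\|_\kappa .
\end{equation}
By Lemma \ref{lem:facts}, a sequence converges in $\tm$ if and only if it is norm bounded and converges in $\tc$. Since weakly bounded sets are bounded, a sequence converges \emph{weakly}, that is, in $\sigma(\ck,\mk)$, if and only if it is norm bounded and converges pointwise.

Let $P=(P_t)_{t\ge0}$ be a semigroup of linear operators on $\ck$, with $P_0$ the identity. As in \cite[Definition 3.1 and Remark 3.2]{GNR}, $P$ is a \emph{$C_0$-semigroup} if $(P_t)_{t\le T}$ is $\tm$-equicontinuous for every $T$ and $P$ is \emph{strongly continuous at zero}, that is, $P_t\vp\to\vp$ in $\tm$ as $t\downarrow0$ for every $\vp$. The conditions of \cite[Theorem 3.4]{GNR} on a family $\{\mu_t(x):t\ge0,\,x\in E\}\subset\mk$ are these.
\begin{enumerate}
\item[(1)] $x\mapsto\mu_t(x)(B)$ is Borel measurable for every $t$ and every Borel set $B$.
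\item[(2)] $P_t\vp(x)=\mu_t(x)(\vp)$ for all $t\ge 0$, $x\in E$ and $\vp\in\ck$.
\item[(3)] $\sup_{t\le T}\sup_{x\in E}\kappa(x)\|\mu_t(x)\|_\kappa<\infty$ for every $T$.
\item[(4)] $\{\mu_t(x):t\le T,\ x\in C\}$ is $\kappa$-tight for every $T$ and every compact $C$.
\item[(5)] $\mu_{t_n}(x_n)\to\delta_x$ narrowly whenever $t_n\to0$ and $x_n\to x$.
\end{enumerate}
We shall use only the following special case of (5).
\begin{enumerate}
\item[$(5_0)$] $P_t\vp(x)\to\vp(x)$ as $t\downarrow0$, for all $x\in E$ and $\vp\in\ck$.
\end{enumerate}

\begin{definition}
A semigroup $P$ of linear operators on $\ck$ is a \emph{Feller semigroup on $\ck$} if it has representing measures in $\mk$ satisfying {\rm(2), (3)} and $(5_0)$.
\end{definition}

Neither positivity nor any behaviour at infinity is required. For $\kappa=1$ and Markov kernels, (3) is trivial. In general, (3) and the semigroup law give $M\ge1$ and $\omega\ge0$ with
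\begin{equation}\label{type}
\|P_t\vp\|_\kappa\le Me^{\omega t}\|\vp\|_\kappa .
\end{equation}
Applying $(5_0)$ to $P_t\vp$, we see that $t\mapsto P_t\vp(x)$ is right continuous on $[0,\infty)$.

\section{Strongly continuous semigroups on arbitrary state spaces}\label{sec:char}

We repeatedly use that, for compact $K$, a bounded sequence in the Banach space $C(K)$ which converges pointwise to an element of $C(K)$ converges weakly. By Mazur's theorem, suitable convex combinations then converge uniformly.

\begin{lemma}\label{lem:int}
Let $P$ be a Feller semigroup, $\vp\in\ck$, and $\int_0^\infty|\rho(s)|e^{\omega s}ds<\infty$. Then
\[
J_\rho\vp(x):=\int_0^\infty\rho(s)P_s\vp(x)\,ds
\]
defines a Borel function with $\|J_\rho\vp\|_\kappa<\infty$ which is continuous on compact sets, and
\begin{equation}\label{fubini}
\mu_t(x)(J_\rho\vp)=\int_0^\infty\rho(s)P_{t+s}\vp(x)\,ds .
\end{equation}
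\end{lemma}

\begin{proof}
The function $(s,y)\mapsto P_s\vp(y)$ is right continuous in $s$ and continuous in $y$, hence product measurable. Everything except the continuity now follows from \eqref{type} and Fubini's theorem. Let $K$ be compact. The curve $s\mapsto P_s\vp|_K$ is weakly right continuous in $C(K)$. It is therefore weakly measurable, and lies in the closed linear span of its values at rational times. By Pettis' theorem it is strongly measurable. So $J_\rho\vp|_K$ is a Bochner integral in $C(K)$.
\end{proof}

\begin{theorem}\label{thm:char}
For a semigroup $P$ of linear operators on $\ck$ the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is a $C_0$-semigroup on $(\ck,\tm)$.
\item[(b)] $P$ has representing measures in $\mk$ satisfying {\rm(1)--(5)}.
\item[(c)] $P$ is a Feller semigroup satisfying {\rm(4)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:equi}, local equicontinuity is equivalent to (2)--(4).

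(a)$\Rightarrow$(b): Condition (5) follows from uniform convergence on the compact set $\{x,x_1,x_2,\dots\}$. For open $U$, the functions
\[
x\mapsto\mu_t(x)^\pm(U)=\sup\{\pm P_t\vp(x):\vp\in C_b(E),\ 0\le\vp\le1_U\}
\]
are lower semicontinuous. Dynkin's lemma now gives (1).

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): Let $\|\vp\|_\kappa\le1$ and let $C$ be compact. By \eqref{type} it suffices to prove $p_C(P_t\vp-\vp)\to0$. Let $c$ bound $\|P_t\|$ and $\|\mu_t(x)\|_\kappa$ for $t\le2$ and $x\in C$. Given $\ve>0$, choose a compact $K\supset C$ with $|\mu_t(x)|_\kappa(E\setminus K)\le\ve$ for $t\le1$ and $x\in C$. The means $n\int_0^{1/n}P_s\vp\,ds$ are continuous on $K$ by Lemma \ref{lem:int}, and converge to $\vp$ weakly in $C(K)$. Hence there is a probability density $\rho$, vanishing outside $[0,1]$, such that $\psi=J_\rho\vp$ satisfies $p_K(\psi-\vp)\le\ve$. Also $\|\psi\|_\kappa\le c$. For $t\le1$ and $x\in C$, \eqref{split} and \eqref{fubini} give
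\begin{align*}
|P_t\vp(x)-\vp(x)|&\le|\mu_t(x)(\vp-\psi)|+|\mu_t(x)(\psi)-\psi(x)|+|\psi(x)-\vp(x)|\\
&\le(1+2c)\ve+c\,\|\rho(\cdot-t)-\rho\|_{L^1(\R)}+\ve .
\end{align*}
Let $t\downarrow0$ and then $\ve\downarrow0$.
\end{proof}

\begin{remark}
(i) The last step adapts the classical proof that weakly continuous semigroups on Banach spaces are strongly continuous \cite[Section IX.1]{Yosida}. For $\kappa=1$ and complete metric $E$, it can also be obtained from \cite[Proposition 3.3]{Kunze1} and the integrability theorem in \cite{Kunze2}. In our setting $\ck$ need not be complete, and $\psi$ need not belong to it.

(ii) None of (3), (4), $(5_0)$ can be dropped from (c). For (3), take a countable discrete $E$, $\kappa=1$, and the direct sum of the matrices $e^{-nt}\big(\begin{smallmatrix}1&n^2t\\0&1\end{smallmatrix}\big)$, $n\in\N$. For $(5_0)$, take $P_t=0$ for $t>0$. For (4), see Theorem \ref{thm:zero}.
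\end{remark}

\section{Automatic continuity and tightness for positive times}\label{sec:auto}

We now drop (4), and impose a condition on the state space instead.

\begin{hypothesis}\label{hyp:N}
Either $E$ is metrizable, or $E$ is a $k_\R$-space which has a countable family $\mathscr N$ of subsets with the following property.
\begin{enumerate}
\item[(N)] Every compact $C\subset E$ lies in a compact $K$ such that, for each open $U\supset K$, there is $N\in\mathscr N$ with $C\subset N\subset U$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
The spaces satisfying (N) with $K=C$ are Michael's $\aleph_0$-spaces \cite{Michael}; see \cite{COT} for related network conditions. Second countable spaces are of this kind: take finite unions of basic open sets. Hemicompact spaces satisfy (N) with $\mathscr N=\{K_n:n\in\N\}$. So Hypothesis \ref{hyp:N} holds for $\sigma$-compact locally compact spaces, and for the dual of any Banach space with the bounded weak$^\star$ topology. It covers the state spaces of all examples in \cite{GNR}. It does not include the Prohorov property.
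\end{remark}

\begin{theorem}\label{thm:auto}
Assume Hypothesis \ref{hyp:N} and let $P$ be a Feller semigroup on $\ck$. Then $t\mapsto P_t\vp$ is $\tm$-continuous on $(0,\infty)$ for every $\vp\in\ck$. In particular, $(t,x)\mapsto\mu_t(x)$ is narrowly continuous on $(0,\infty)\times C$ for every compact $C$.
\end{theorem}

The plan of the proof is that of Chernoff and Marsden \cite{CM}: find continuity points by a category argument (compare also \cite{Namioka}) and move them forward by the semigroup. For Markov kernels on a Polish space and $\kappa=1$, the theorem can in fact be deduced from \cite{Ball,CM}, applied to the induced semiflow on the metric space of probability measures. For signed kernels or non-metrizable $E$ there is no such metric, and we argue in $\ck$. We need three lemmas. The first is a weighted form of a classical property of narrowly compact sets, see \cite{Sentilles} for $\kappa=1$.

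\begin{lemma}\label{lem:schur}
Let $E$ be a $k_\R$-space, $H\subset\mk$ narrowly compact, and $\vp_n\to0$ in $\tm$. Then $\sup_{\nu\in H}|\nu(\vp_n)|\to0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, there are $\ve>0$ and $\nu_n\in H$ with $|\nu_n(\vp_n)|\ge2\ve$. Put $g_n=\sup_{m\ge n}|\vp_m|$. On each compact set, $g_n$ is a uniform limit of finite maxima, and $g_n\downarrow0$ uniformly. Hence $g_n\in\ck$. By dominated convergence we can choose $n_1<n_2<\dots$ with $|\nu_{n_k}|(g_{n_{k+1}})\le\ve$. Define
\[
\psi_k=\vp_{n_k}-\max\big(-g_{n_{k+1}},\min(\vp_{n_k},g_{n_{k+1}})\big)\in\ck .
\]
Then
\begin{equation}\label{hump}
|\nu_{n_k}(\psi_k)|\ge\ve,\qquad|\psi_k|=(|\vp_{n_k}|-g_{n_{k+1}})^+\le g_{n_k}-g_{n_{k+1}} .
\end{equation}
For $(\alpha_k)\in\ell^\infty$ the series $\sum_k\alpha_k\psi_k$ thus converges uniformly on compact sets, and is dominated by a multiple of $g_{n_1}$. Its sum lies in $\ck$, and it may be integrated term by term. Consequently $\nu\mapsto(\nu(\psi_k))_k$ is continuous from $\mk$ to $\ell^1$ with the weak topology. The image of $H$ is weakly compact, hence norm compact by the theorems of Schur and Eberlein--\v Smulian. Therefore $\sup_{\nu\in H}|\nu(\psi_k)|\to0$, which contradicts \eqref{hump}.
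\end{proof}

\begin{lemma}\label{lem:baire}
Assume {\rm(N)}. Let $u\colon[0,\infty)\to\ck$ be locally norm bounded, with $t\mapsto u(t)(x)$ right continuous for each $x$. Then $u$ is $\tm$-continuous at every point of a dense subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mathscr G$ be the countable set of convex combinations, with rational coefficients, of values of $u$ at rational times. For $g\in\mathscr G$, $N\in\mathscr N$ and $k\in\N$ put
\[
Z=Z(g,N,k)=\{t>0:|u(t)-g|\le1/k\text{ on }N\}.
\]
By right continuity, $Z$ contains every open interval in which it is dense. Hence $Z\setminus\operatorname{int}Z$ is nowhere dense. By Baire's theorem, the points $s>0$ lying in none of the countably many sets $Z\setminus\operatorname{int}Z$ are dense.

Fix such an $s$, a compact $C$ and $k\in\N$, and choose $K$ as in (N). If rational numbers $r_n$ decrease to $s$, then $u(r_n)\to u(s)$ weakly in $C(K)$. So there is $g\in\mathscr G$ such that the open set $U=\{|u(s)-g|<1/k\}$ contains $K$. Choose $N\in\mathscr N$ with $C\subset N\subset U$. Then $s$ belongs to $Z(g,N,k)$, and hence to its interior. Thus $p_C(u(t)-u(s))\le2/k$ for all $t$ near $s$. As $u$ is locally bounded, it is $\tm$-continuous at $s$.
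\end{proof}

\begin{lemma}\label{lem:sep}
Let $E$ be metrizable, $P$ a Feller semigroup, and $C$ compact. There is a closed separable set $S\supset C$ which carries $\mu_t(x)$ for all $t\ge0$ and $x\in S$. The restriction map $\ck\to C_\kappa(S)$ is onto, and $P^S_t(\vp|_S)=(P_t\vp)|_S$ defines a Feller semigroup on $C_\kappa(S)$.
\end{lemma}

\begin{proof}
A Radon measure on $E$ is carried by its support, which is separable. Let $D_0$ be countable and dense in $C$. Choose inductively countable sets $D_{n+1}\supset D_n$ whose closure contains the support of $|\mu_r(x)|$ for all rational $r\ge0$ and all $x\in D_n$. Let $S$ be the closure of $\bigcup_nD_n$. Suppose that $\vp\in\ck$ vanishes on $S$. For rational $r$, the continuous function $P_r\vp$ vanishes on $\bigcup_nD_n$, and hence on $S$. By right continuity, $P_t\vp$ vanishes on $S$ for all $t$. Lemma \ref{lem:facts}(iii) gives $|\mu_t(x)|(E\setminus S)=0$ for $x\in S$.

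Given $\psi\in C_\kappa(S)$, let $\tilde\psi$ be a continuous extension to $E$. The set $U=\{\kappa|\tilde\psi|<\|\psi\|_\kappa+1\}$ contains $S$, and it is open since $\kappa$ is upper semicontinuous. Multiply $\tilde\psi$ by a continuous function $E\to[0,1]$ equal to $1$ on $S$ and to $0$ outside $U$. This gives an extension in $\ck$. The assertions on $P^S$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:auto}]
First let $E$ be a $k_\R$-space with (N). For fixed $r\ge 0$ and compact $C$, the set $\{\mu_r(x):x\in C\}$ is a continuous image of $C$, and so it is narrowly compact. By Lemma \ref{lem:schur} and \eqref{type}, $P_r$ is sequentially $\tm$-continuous. Let $t>0$. By Lemma \ref{lem:baire} the orbit of $\vp$ has a continuity point $s\in(0,t)$. If $h_n\to0$, with either sign, then
\[
P_{t+h_n}\vp=P_{t-s}P_{s+h_n}\vp\longrightarrow P_{t-s}P_s\vp=P_t\vp\quad\text{in }\tm .
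\]
Now let $E$ be metrizable and $C$ compact. The space $S$ of Lemma \ref{lem:sep} is second countable, so the first part applies to $P^S$. Hence $t\mapsto P_t\vp$ is $p_C$-continuous on $(0,\infty)$, and \eqref{type} completes the proof.
\end{proof}

On the usual state spaces, tightness is automatic for positive times too. For $\kappa=1$, the step from joint continuity to equicontinuity is known, see \cite[Theorem 4.4]{Kunze1} and \cite{Farkas,KSch}. For positive kernels and continuous weights it is \cite[Proposition 3.7]{GNR}.

\begin{corollary}\label{cor:tight}
Let $E$ be completely metrizable or a hemicompact $k_\R$-space, and let $P$ be a Feller semigroup on $\ck$.
\begin{enumerate}
\item[(a)] The family $(P_t)_{\delta\le t\le T}$ is $\tm$-equicontinuous whenever $0<\delta<T$.
\item[(b)] $P$ is a $C_0$-semigroup if and only if it is strongly continuous at zero. If the compact subsets of $E$ are metrizable, then {\rm(4)} and {\rm(5)} are equivalent.
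\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:equi} we have to prove that $H=\{\mu_t(x):\delta\le t\le T,\ x\in C\}$ is $\kappa$-tight for compact $C$, where $\delta=0$ is allowed if $P$ is strongly continuous at zero. In the metrizable case, Lemma \ref{lem:sep} allows us to assume that $E$ is Polish. By Theorem \ref{thm:auto}, $H$ is narrowly compact.

Let $F_1\subset F_2\subset\dots$ be closed sets such that every compact set lies in one of them. Then
\begin{equation}\label{Fn}
\lim_{n\to\infty}\sup_{\nu\in H}|\nu|_\kappa(E\setminus F_n)=0 .
\end{equation}
Indeed, every sequence $(\vp_n)$ in the unit ball with $\vp_n=0$ on $F_n$ tends to zero in $\tm$, so \eqref{Fn} follows from Lemmas \ref{lem:schur} and \ref{lem:facts}(iii). If $E$ is hemicompact, take $F_n=K_n$. If $E$ is Polish, fix a complete metric and a dense sequence $(z_i)$. Let $F_{m,n}$ be the union of the closed balls of radius $1/m$ around $z_1,\dots,z_n$. By \eqref{Fn} there is $n_m$ with $|\nu|_\kappa(E\setminus F_{m,n_m})\le2^{-m}\ve$ for $\nu\in H$. The set $K=\bigcap_mF_{m,n_m}$ is compact, and $|\nu|_\kappa(E\setminus K)\le\ve$ for $\nu\in H$.

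Finally, if compact sets are metrizable, then (5) implies $p_C(P_t\vp-\vp)\to0$ by passing to convergent subsequences in $C$. So (5) implies (4). The converse is part of Theorem \ref{thm:char}.
\end{proof}

\section{The infinitesimal generator and the Euler formula}\label{sec:gen}

\begin{definition}
The \emph{infinitesimal generator} of a Feller semigroup $P$ is
\[
L\vp=\tm\text{-}\lim_{t\downarrow0}\frac{P_t\vp-\vp}t ,
\]
defined on the set $D(L)$ of all $\vp\in\ck$ for which the limit exists. We denote by $\Lb$ the set of pairs $(\vp,f)$ in $\ck\times\ck$ such that $\vp_n\to\vp$ and $L\vp_n\to f$ weakly for some sequence $(\vp_n)\subset D(L)$.
\end{definition}

This is the generator of \cite[Definition 5.1]{GNR}. Note that $\Lb$ is defined in terms of $L$ alone.

\begin{theorem}\label{thm:euler}
Let $E$ be a $k_\R$-space and $P$ a Feller semigroup on $\ck$, with $\omega$ as in \eqref{type}.
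\begin{enumerate}
\item[(a)] $D(L)$ is $\tm$-dense, and $\Lb$ is the graph of an operator. For $\lambda>\omega$, the operator $\lambda-\Lb$ is bijective, with inverse $R_\lambda\vp(x)=\int_0^\infty e^{-\lambda s}P_s\vp(x)\,ds$.
\item[(b)] Put $m_n=n+\lceil n^{2/3}\rceil$. Then $(1-\frac tn\Lb)^{-m_n}\vp\to P_t\vp$ weakly for all $t>0$ and $\vp\in\ck$. In particular, $P$ is the only Feller semigroup with generator $L$.
\item[(c)] Under Hypothesis \ref{hyp:N}, for all $\vp\in\ck$,
\[
P_t\vp=\tm\text{-}\lim_{n\to\infty}\Big(1-\frac tn\Lb\Big)^{-n}\vp ,
\]
uniformly for $t$ in compact subsets of $(0,\infty)$.
\item[(d)] If $E$ is completely metrizable or hemicompact, then $\Lb$ is the $\tm$-closure of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We compare $L$ with the weak generator in the sense of Dynkin \cite{Dynkin}. For $\vp,f\in\ck$ write $A\vp=f$ if
\begin{equation}\label{A}
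P_t\vp(x)-\vp(x)=\int_0^tP_sf(x)\,ds\qquad\text{for all }t\ge0,\ x\in E .
\end{equation}
By $(5_0)$, $f$ is determined by $\vp$. By dominated convergence, the graph of $A$ is weakly sequentially closed.

Let $\vp\in D(L)$. Since $\tm$-convergent sequences are norm bounded, $\|P_h\vp-\vp\|_\kappa=O(h)$ as $h\downarrow0$. So $t\mapsto P_t\vp(x)$ is locally Lipschitz. By dominated convergence its right derivative is $P_tL\vp(x)$. Hence $L\subset A$, and therefore $\Lb\subset A$.

As $E$ is a $k_\R$-space, Lemma \ref{lem:int} shows that $R_\lambda$ maps $\ck$ into itself and that
\[
P_tR_\lambda\vp(x)=e^{\lambda t}\int_t^\infty e^{-\lambda s}P_s\vp(x)\,ds .
\]
This function of $t$ is locally absolutely continuous, with derivative $P_t(\lambda R_\lambda\vp-\vp)(x)$ almost everywhere. Thus $(\lambda-A)R_\lambda\vp=\vp$. Taking Laplace transforms in \eqref{A} gives $R_\lambda(\lambda-A)\vp=\vp$ on $D(A)$. So $R_\lambda=(\lambda-A)^{-1}$.

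By \eqref{A}, $\|P_tf-f\|_\kappa=O(t)$ for $f\in D(A)$. Hence for $\vp\in D(A^2)$ the difference quotients converge in norm, so that $D(A^2)\subset D(L)$. By $(5_0)$ and \eqref{type}, $nR_n\vp\to\vp$ weakly for each $\vp\in\ck$. If $\vp\in D(A)$, then $nR_n\vp\in D(A^2)$ and $L(nR_n\vp)=nR_nA\vp\to A\vp$ weakly. This proves $A=\Lb$. It also shows that $D(L)$ is weakly dense in $\ck$, and hence $\tm$-dense by the Hahn--Banach theorem.

(b) As in the Post--Widder inversion formula, let $G_m$ be a sum of $m$ independent exponential random variables of mean one. Induction on $m$, using \eqref{fubini}, gives
\begin{equation}\label{gamma}
\Big(1-\frac tn\Lb\Big)^{-m}\vp(x)=\E\big[P_{tG_m/n}\vp(x)\big],\qquad n>\omega t .
\end{equation}
For $t\le T$, $m\le2n$ and $n>4\omega T$ we have $\E\,e^{2\omega tG_m/n}\le(1-2\omega T/n)^{-2n}\le e^{8\omega T}$. Hence
\begin{equation}\label{L2}
\kappa(x)\,\E\big[|P_{tG_m/n}\vp(x)|^2\big]^{1/2}\le Me^{4\omega T}\|\vp\|_\kappa .
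\end{equation}
In particular, the functions \eqref{gamma} are uniformly bounded in norm. Since $G_m$ has mean and variance $m$, Chebyshev's inequality gives $\P(1\le G_{m_n}/n\le1+\eta)\to1$ for every $\eta>0$. Pointwise convergence now follows from the right continuity of $s\mapsto P_s\vp(x)$ and \eqref{L2}.

(c) Fix $0<\delta<T$, a compact $C$ and $\ve>0$. By Theorem \ref{thm:auto} there is $\eta\in(0,\frac12)$ such that $p_C(P_{tr}\vp-P_t\vp)\le\ve$ for $t\in[\delta,T]$ and $|r-1|\le\eta$. By \eqref{gamma}, \eqref{L2} and the Cauchy--Schwarz inequality, for large $n$,
\[
\sup_{\delta\le t\le T}p_C\Big(\Big(1-\frac tn\Lb\Big)^{-n}\vp-P_t\vp\Big)\le\ve+c\,\P\big(|G_n/n-1|>\eta\big)^{1/2}\le\ve+\frac c{\eta\sqrt n},
\]
with $c$ independent of $n$. All these differences lie in one norm ball, on which $\tc$ and $\tm$ agree.

(d) Let $C$ be compact and $\ve>0$. For small $\delta$ and large $T$, \eqref{type} gives
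\[
p_C(R_\lambda\vp)\le\lambda^{-1}\sup_{\delta\le t\le T}p_C(P_t\vp)+\ve\|\vp\|_\kappa,\qquad\vp\in\ck .
\]
By Corollary \ref{cor:tight}(a) and Lemma \ref{lem:facts}(i), the seminorm $p_C\circ R_\lambda$ is $\tm$-continuous. Hence $\Lb=\{(\vp,f):\vp=R_\lambda(\lambda\vp-f)\}$ is closed. Conversely, the closure of the graph of $L$ is a weakly closed subspace, and so it contains $\Lb$.
\end{proof}

\begin{remark}\label{rem:radon}
In the proofs of Theorem \ref{thm:auto} and Theorem \ref{thm:euler}(a)--(c), the Radon property of $\mu_t(x)$ is used only in Lemma \ref{lem:sep}, which is not needed under (N). Elsewhere we apply only Fubini's theorem and dominated convergence to the kernels. On $k_\R$-spaces with (N), these results therefore hold for Borel kernels.
\end{remark}

\begin{corollary}\label{cor:markov}
Let $E$ be a separable metrizable space or, more generally, a $k_\R$-space satisfying {\rm(N)}. Let $P$ be the transition semigroup of a Markov process on $E$ with right continuous paths and the Feller property \eqref{feller}. Then its strong derivative at zero in $(C_b(E),\tau_1^{\mathscr M})$ is densely defined and determines $P$ through the Euler formula \eqref{euler}. The same holds on every metrizable space if the transition probabilities are Radon.
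\end{corollary}

\begin{proof}
Condition (3) is trivial and $(5_0)$ is \eqref{pointwise}. Apply Theorem \ref{thm:euler} and Remark \ref{rem:radon}.
\end{proof}

\section{Strong continuity at time zero}\label{sec:zero}

\subsection{Classification of the state spaces}
Recall that $E$ is \emph{pseudocompact} if every continuous real function on it is bounded. The next theorem applies to all metrizable spaces. It also applies to all spaces of Remark \ref{rem:GNR}, because a singleton that is a Baire set is determined by countably many continuous functions, and so is a $G_\delta$-set.

\begin{theorem}\label{thm:zero}
Let $E$ be a $k_\R$-space whose points are $G_\delta$-sets. For every weight $\kappa$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every Feller semigroup on $\ck$ is strongly continuous at zero.
\item[(b)] Every Feller semigroup on $\ck$ satisfies $L=\Lb$.
\item[(c)] $E$ is discrete or pseudocompact.
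\end{enumerate}
If {\rm(c)} fails, there is a Markov jump process with at most two jumps whose transition semigroup is a Feller semigroup on $\ck$ with the following properties: it is not strongly continuous at zero, it violates {\rm(4)}, and $\lambda-L$ is not onto for any $\lambda>0$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) follows on dividing \eqref{A} by $t$.

(c)$\Rightarrow$(a): Compact subsets of a discrete space are finite, so assume that $E$ is pseudocompact. Then $\ck=C_b(E)=C(\beta E)$. The norms $\|\cdot\|_\kappa\le\|\cdot\|_\infty$ are both complete, and hence equivalent. Given $f_n\in C(\beta E)$, $n\in\N$, and $\xi\in\beta E$, there is $x\in E$ with $f_n(x)=f_n(\xi)$ for all $n$. Otherwise the reciprocal of $\sum_n2^{-n}\min(1,|f_n-f_n(\xi)|)$ would be continuous and unbounded on $E$. It follows that $nR_n\vp\to\vp$ pointwise on $\beta E$, and so weakly in the Banach space $C(\beta E)$. Thus $D(\Lb)$ is norm dense. Since $\|P_t\vp-\vp\|_\kappa\to0$ on $D(\Lb)$, this holds for all $\vp$.

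It remains to construct the process when (c) fails, which will also prove (b)$\Rightarrow$(c). Started close to a certain point $z$, the process makes a very short visit to a distant point and is then absorbed at $z$.

\emph{Step 1: the process.} A non-discrete $k_\R$-space contains an infinite compact set $C$. Let $z\in C$ be an accumulation point of $C$. As $E$ is not pseudocompact, there is an unbounded continuous $v\ge0$. Replacing $v$ by $(v-v(z)-1)^+$, we may assume that $v=0$ on an open neighbourhood $V$ of $z$. Since $\{z\}$ is a $G_\delta$-set, there is a continuous $h\colon E\to[0,1]$ with $h^{-1}(0)=\{z\}$ and $h=1$ outside $V$. Put $a=1/h-1$ on $E\setminus\{z\}$. Then $av=0$, and $a(x)\to\infty$ as $x\to z$.

Choose points $y_k$ such that $b_k=v(y_k)$ satisfies $b_1\ge2$ and $b_{k+1}\ge b_k+2$. Let $\vartheta_k$ be the piecewise linear hat function with support $[b_k,b_{k+2}]$ and peak $\vartheta_k(b_{k+1})=1$. Then $\sum_k\vartheta_k\le1$, with equality on $[b_2,\infty)$.

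Let $z$ be absorbing. At $x\ne z$ the process waits for an exponential time of rate $a(x)+v(x)$, forever if this rate is zero. It then jumps to $y_k$ with probability $\kappa(y_k)\vartheta_k(a(x))$, and to $z$ with the remaining probability. Since $a(y_k)=0$, it jumps from $y_k$ to $z$ at rate $b_k$. The transition probabilities have finite support. We have $P_t\vp(z)=\vp(z)$ and, for $x\ne z$,
\begin{equation}\label{explicit}
\begin{aligned}
P_t\vp(x)-\vp(z)={}&e^{-(a(x)+v(x))t}\big(\vp(x)-\vp(z)\big)\\
&+\sum_k\vartheta_k(a(x))\,w_t(a(x),b_k)\,\kappa(y_k)\big(\vp(y_k)-\vp(z)\big),
\end{aligned}
\end{equation}
where $w_t(\alpha,\beta)=\int_0^t\alpha e^{-\alpha s}e^{-\beta(t-s)}ds\le1$. Only terms with $b_k\le a(x)\le b_{k+2}$ occur. For $\beta\le\alpha$,
\begin{equation}\label{w}
\alpha te^{-\alpha t}\le w_t(\alpha,\beta)\le2e^{-\beta t/2},
\end{equation}
where the upper bound is obtained by splitting the integral at $t/2$.

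\emph{Step 2: $P$ is a Feller semigroup.} We have $\|\mu_t(x)\|_\kappa\le1/\kappa(x)+1/\kappa(z)+1$. This gives (3), and \eqref{type} with $\omega=0$. Condition $(5_0)$ is clear from \eqref{explicit}. On $E\setminus\{z\}$ the sum in \eqref{explicit} is locally finite, so $P_t\vp$ is continuous there. For $t>0$, by \eqref{w},
\[
|P_t\vp(x)-\vp(z)|\le|\vp(x)-\vp(z)|+2\big(\|\vp\|_\kappa+|\vp(z)|\big)\sum_k\vartheta_k(a(x))e^{-b_kt/2}.
\]
This tends to zero as $x\to z$, because the indices that occur tend to infinity. So $P_t\ck\subset\ck$.

\emph{Step 3: failure at zero.} The open sets $U_k=\{|v-b_k|<1\}$ are disjoint, form a locally finite family, and do not meet $V$. Since $1_{U_k}/\kappa$ is lower semicontinuous, there are $f_k\in C_b(E)$ with $0\le f_k\le1_{U_k}/\kappa$ and $\kappa(y_k)f_k(y_k)\ge\frac12$. Then $\vp=\sum_kf_k$ lies in $\ck$ and vanishes on $V$. Choose $x_n\in C\setminus\{z\}$ with $b_2\le a(x_n)\to\infty$, and put $t_n=1/a(x_n)$. Then $x_n\in V$, and \eqref{explicit} and \eqref{w} give
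\begin{equation}\label{bump}
P_{rt_n}\vp(x_n)-\vp(x_n)\ge\tfrac12re^{-r},\qquad r\ge0 .
\end{equation}
So $P$ is not strongly continuous at zero. By Theorem \ref{thm:char}, (4) fails.

Finally let $\lambda>0$ and $\psi=R_\lambda\vp$. By \eqref{A},
\[
\frac{P_t\psi-\psi}t-\Lb\psi=\frac\lambda t\int_0^t(P_s\psi-\psi)\,ds-\frac1t\int_0^t(P_s\vp-\vp)\,ds .
\]
The first term on the right tends to zero in norm. By \eqref{bump}, the last mean is at least $\frac12\int_0^1re^{-r}dr$ at $(t_n,x_n)$. Hence $\psi\in D(\Lb)\setminus D(L)$. Since $\lambda-\Lb$ is injective, $\vp$ is not in the range of $\lambda-L$.
\end{proof}

\begin{corollary}\label{cor:notop}
\begin{enumerate}
\item[(a)] Let $E$ be metrizable. Every Feller semigroup on $\ck$ is a $C_0$-semigroup if and only if $E$ is compact or discrete.
\item[(b)] No locally convex topology on $C_b(\R)$ with continuous point evaluations makes the transition semigroups of all c\`adl\`ag Markov processes with \eqref{feller} locally equicontinuous and strongly continuous at zero.
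\end{enumerate}
\end{corollary}

\begin{proof}
Pseudocompact metrizable spaces are compact, so (a) follows from Theorem \ref{thm:zero} and Corollary \ref{cor:tight}(b). In (b), local equicontinuity of the translation semigroup would make each seminorm $\sup_{t\le T}|\vp(x+t)|$ continuous. The topology would then be finer than that of uniform convergence on compact sets, and \eqref{bump} rules out strong continuity.
\end{proof}

\subsection{Application to processes with bounded jumps}
On $\R^d$, the long jumps in the above construction are essential. The next result is a stochastic counterpart of Dorroh's theorem \cite{Dorroh}. By Chernoff's example \cite{Chernoff}, it fails on Hilbert space, even for deterministic motions.

\begin{proposition}\label{prop:jumps}
Let $(E,d)$ be a metric space with compact closed balls. Consider a Markov process on $E$ with c\`adl\`ag paths whose jumps have length at most $r<\infty$, for instance a process with continuous paths. If it has the Feller property \eqref{feller}, then its transition semigroup is a $C_0$-semigroup on $(C_b(E),\tau_1^{\mathscr M})$, and \eqref{joint} holds.
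\end{proposition}

\begin{proof}
Let $C$ be compact, $K=\{d(\cdot,C)\le1+r\}$, and $\sigma=\inf\{t:d(X(t),C)>1\}$. For $x\in C$ we have $X(t\wedge\sigma)\in K$, $\P_x$-a.s. If $\psi\in D(L)$, then $\psi(X(t))-\int_0^tL\psi(X(s))\,ds$ is a martingale, by \eqref{A} and the Markov property. It is right continuous and bounded on bounded time intervals. So it is also a martingale for the right continuous filtration, for which $\sigma$ is a stopping time. For $\vp\in C_b(E)$, optional stopping gives
\[
\sup_{x\in C}\big|\E_x\vp(X(t\wedge\sigma))-\vp(x)\big|\le2p_K(\vp-\psi)+t\|L\psi\|_\infty .
\]
Since $D(L)$ is dense by Theorem \ref{thm:euler}(a), the left side tends to zero as $t\downarrow0$. The choice $\vp=\min(1,d(\cdot,C))$ yields $\sup_{x\in C}\P_x(\sigma\le t)\to0$. Together, these facts give $p_C(P_t\vp-\vp)\to0$ for every $\vp$. Now apply Corollary \ref{cor:tight}(b) and Theorem \ref{thm:auto}.
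\end{proof}

\section{Examples: the role of the state space}\label{sec:ex}

We do not claim that Hypothesis \ref{hyp:N} is necessary for the Euler formula. The following examples show, however, that the assumptions on $E$ in Theorem \ref{thm:euler} cannot be omitted. In all of them $\kappa=1$ and the process is deterministic.

\begin{example}[Theorems \ref{thm:auto} and \ref{thm:euler}(c) fail on a first countable space]
Put $g(r,y)=|ry|/(r^2+y^2)$, $g(0,0)=0$, and $g_\alpha(r,y)=g(r-\alpha,y)$. Let $E$ be $\R^2$ with the topology generated by the coordinates and all $g_\alpha$, $\alpha\in\R$. It is completely regular and Hausdorff. At any point, all but at most one of the $g_\alpha$ are continuous in the Euclidean sense. So $E$ is first countable, and hence a $k_\R$-space. The topology is Euclidean on its compact sets, on horizontal and vertical lines, and on the open set $\{y\ne0\}$. In particular, the Borel sets are the usual ones, and $E$ satisfies all assumptions of Remark \ref{rem:GNR}.

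The translations $(r,y)\mapsto(r+t,y)$ are homeomorphisms with continuous orbits, so they define a Feller semigroup. The function $P_1g$ vanishes on the compact set $\{-1\}\times[0,1]$. But $P_{1+h}g(-1,h)=\frac12$ for $h>0$. Moreover, by \eqref{gamma} and the central limit theorem,
\[
\Big(1-\frac1n\Lb\Big)^{-n}g\,(-1,n^{-1/2})=\E\,g\Big(\frac{G_n-n}{\sqrt n},1\Big)\longrightarrow\E\,g(\xi,1)>0,
\]
where $\xi$ is standard normal. So the Euler formula fails in the mixed topology.
\end{example}

\begin{example}[The exponent in Theorem \ref{thm:euler}(b) cannot be replaced by $n$]
Let $E$ be the Sorgenfrey line, that is, $\R$ with the base of intervals $[\alpha,\beta)$. It is first countable, its compact sets are countable, and its Borel sets are the usual ones. So it satisfies the assumptions of Remark \ref{rem:GNR}. Uniform motion to the right has right continuous paths and the Feller property. For $\vp=1_{[1,\infty)}\in C_b(E)$ we have $P_1\vp(0)=1$, whereas $(1-\frac1n\Lb)^{-n}\vp(0)=\P(G_n\ge n)\to\frac12$.
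\end{example}

\begin{example}[Without the $k_\R$-property, $L$ does not determine $P$]
Let $E=C(\R)$ with the topology of pointwise convergence, $\theta_tx=x(\cdot+t)$, and $P_t\vp=\vp\circ\theta_t$. This is a Feller semigroup, and the paths are continuous. Let $\vp\in D(L)$, so that $\|P_t\vp-\vp\|_\infty\le ct$ for some $c$ and all small $t$. Let $x,y\in E$ and $\ve>0$. There is a finite $F\subset\R$ such that $|\vp(w)-\vp(x)|<\ve$ if $w=x$ on $F$, and $|\vp(w)-\vp(y)|<\ve$ if $w=y$ on $F$. For small $t>0$ the sets $F$ and $F+t$ are disjoint. So there is $w\in E$ with $w=x$ and $\theta_tw=y$ on $F$. It follows that $|\vp(x)-\vp(y)|\le2\ve+ct$. Thus $D(L)$ consists of the constants, and the different semigroups $(P_t)$ and $(P_{2t})$ have the same generator.
\end{example}

\appendix
\section{Auxiliary results on the mixed topology}\label{app}

For $\kappa=1$ the following facts are classical \cite{Sentilles,Wiweger}. Under the assumptions of Remark \ref{rem:GNR} they are essentially contained in \cite{GNR}. We include proofs that use only Hypothesis \ref{hyp:basic}.

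\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(i)] A seminorm on $\ck$ is $\tm$-continuous if and only if its restriction to the unit ball is $\tc$-continuous at zero.
\item[(ii)] The $\tm$-bounded sets are the norm bounded sets.
\item[(iii)] For a finite signed Radon measure $\nu$ and an open set $U$,
\[
|\nu|_\kappa(U)=\sup\{\nu(\vp):\vp\in C_b(E),\ |\vp|\le1_U/\kappa\}.
\]
\item[(iv)] The dual of $(\ck,\tm)$ is $\mk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding such a seminorm to those of $\tc$ does not change the topology on norm bounded sets. The converse is clear.

(ii) Each $p_C$ is norm continuous, so norm null sequences are $\tm$-null. Hence norm bounded sets are $\tm$-bounded. Conversely, suppose that $\kappa(x_n)|\vp_n(x_n)|\ge n^2$. The seminorm $\vp\mapsto\sup_n\kappa(x_n)|\vp(x_n)|/n$ is continuous by (i), and unbounded on $\{\vp_n\}$.

(iii) The function $1_U/\kappa$ is lower semicontinuous. By complete regularity it is the supremum of the upward directed family of all $g\in C_b(E)$ with $0\le g\le1_U/\kappa$. As $|\nu|$ is Radon, $|\nu|_\kappa(U)=\sup_g|\nu|(g)$. Moreover $|\nu|(g)$, the total variation of the Radon measure $g\nu$, equals $\sup\{\nu(gf):f\in C_b(E),\ |f|\le1\}$.

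(iv) Elements of $\mk$ are continuous by \eqref{split} and (i). Let $\ell$ be a continuous linear functional. For each $\ve>0$ there is a compact $K$ such that $|\ell(\vp)|\le\ve\|\vp\|_\infty$ for all $\vp\in C_b(E)$ vanishing on $K$. A bounded functional on $C_b(E)$ with this property is given by a Radon measure $\nu$, see \cite[Theorem 7.10.6]{Bogachev}. By (ii) and (iii), $\nu\in\mk$. For $\vp\in\ck$, the truncations $\max(-n,\min(\vp,n))$ converge to $\vp$ in $\tm$ and in $L^1(|\nu|)$. So $\ell(\vp)=\nu(\vp)$.
\end{proof}

\begin{lemma}\label{lem:equi}
A family $(T_i)_{i\in I}$ of linear operators on $\ck$ is $\tm$-equicontinuous if and only if $T_i\vp(x)=\nu_{i,x}(\vp)$ with measures $\nu_{i,x}\in\mk$ such that $\sup_{i,x}\kappa(x)\|\nu_{i,x}\|_\kappa<\infty$ and $\{\nu_{i,x}:i\in I,\ x\in C\}$ is $\kappa$-tight for every compact $C$.
\end{lemma}

\begin{proof}
We refer to the parts of Lemma \ref{lem:facts}. Let the family be equicontinuous. The measures exist by (iv). The images of the unit ball under the $T_i$ lie in one $\tm$-bounded set, so (ii) and (iii) give the bound. For compact $C$ the seminorm $\sup_ip_C\circ T_i$ is continuous. Given $\ve>0$, it is therefore at most $\ve$ on all $\vp$ in the unit ball that vanish on a suitable compact $K$. Tightness follows from (iii) with $U=E\setminus K$.

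Conversely, let a net $(\vp_\alpha)$ in the unit ball tend to zero in $\tc$. The functions $T_i\vp_\alpha$ lie in a fixed ball. By \eqref{split} they tend to zero in $\tc$, uniformly in $i$. So $\sup_iq(T_i\vp_\alpha)\to0$ for every $\tm$-continuous seminorm $q$. By (i), $\sup_iq\circ T_i$ is continuous.
\end{proof}

\end{document}
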